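\documentclass[11pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{maintheorem}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\PP}{\mathbb P}
\newcommand{\OO}{\mathcal O}
\newcommand{\mm}{\mathfrak m}
\newcommand{\Vr}{\mathrm{Vr}}
\newcommand{\Rn}{\mathrm{Rn}}
\newcommand{\U}{\mathrm{U}}
\newcommand{\dv}{\operatorname{div}}

\title{Dynamical proofs in valued fields:\\ a Positivstellensatz of linear degree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
An algebraic identity certifying that conditions of degree $d$ on $n$ unknowns are incompatible in a valued field may need degree exponential in $n$. We prove that the incompatibility always has a dynamical proof of degree $(n+1)(d-1)+1$. This is Macaulay's bound. It holds in all characteristics and for any number of conditions. It follows from a new Positivstellensatz, in which the single identity is replaced by a cycle of inclusions between lattices, and for which the bound is exactly optimal. We deduce that a real valuation defined only on the polynomials of degree at most $(n+1)(d-1)+1$ agrees in degree $d$ with a valuation of the whole polynomial ring.
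\end{abstract}

\section*{Introduction}

Coste, Lombardi and Roy \cite{CLR} showed how a refutation by cases, which they call a dynamical proof, can be turned into one algebraic identity. For algebraically closed valued fields this gave a new Positivstellensatz.

The degree of such an identity cannot be kept small. Already for equations of degree $d$ in $n$ unknowns it may be of order $d^n$ \cite{Br,Ko}. Is this growth inherent in the contradiction, or does it come from compressing the proof into a single identity? We show that, for valued fields, it comes from the compression.

The simplest form of the answer does not mention proofs. Let $K$ be a field, and let $P_j$ be the space of polynomials of degree at most $j$ in $K[x]=K[x_1,\dots,x_n]$. A \emph{truncated valuation of degree $k$} is a map $v:P_k\to\Gamma\cup\{\infty\}$, where $\Gamma$ is an ordered abelian group, such that $v(0)=\infty$, $v(1)=0$ and
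\[
v(p+q)\ge\min(v(p),v(q)),\qquad v(pq)=v(p)+v(q)\ \text{ if }\deg p+\deg q\le k.
\]
A valuation of $K[x]$ is defined by the same conditions with no bound on degrees. It may take the value $\infty$ on nonzero polynomials.

\begin{maintheorem}[extension of truncated valuations]
Let $v$ be a truncated valuation of degree $(n+1)(d-1)+1$ with values in $\R\cup\{\infty\}$. Then there is a valuation of $K[x]$ which coincides with $v$ on $P_d$.
\end{maintheorem}

Thus the rules of a valuation in degree about $nd$ imply every constraint on the values of polynomials of degree $d$, including those that come from elimination in exponential degree. Theorem \ref{th-ext} also gives a version for value groups of any rank. In Theorem \ref{th-dyn} we deduce that every collapse in the theory of valued fields can be obtained in degree $(n+1)(d-1)+1$.

Both results follow from a Positivstellensatz (Theorem \ref{th-pos}). Its certificate is a finite sequence of identities of degree $(n+1)(d-1)+1$. At a solution of the system they would give a closed chain of inequalities between values, one of them strict. The degree of this certificate cannot be lowered by even one, and the bounds in the two other theorems are optimal up to a constant factor.

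To construct the cycle, we start from the identity of \cite{CLR}, which contains a long product of units. We take a high root of every factor, so that the whole product has degree less than $1$. We then introduce the factors one at a time, and after each step a division theorem of Skoda's type brings the degree back down. The division rests on the vanishing theorems of Hochster--Huneke and Bhatt for absolute integral closures.

Our existence proof is not constructive, and it bounds degrees, not lengths. We have not obtained an analogue for ordered fields. Earlier work is discussed in Section \ref{sec-related}.

Throughout the paper $n,d\ge1$. For a valued field $K$ we write $v$ for the valuation, $V$ for the valuation ring and $\mm$ for its maximal ideal.

\section{Dynamical proofs of bounded degree}

We use the language of valued fields of \cite[\S4.1]{CLR}. It has five unary predicates, $p=0$, $p\ne0$, $\Vr(p)$, $\Rn(p)$ and $\U(p)$. They mean respectively $v(p)=\infty$, $v(p)<\infty$, $v(p)\ge0$, $v(p)>0$ and $v(p)=0$.

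Here is an example. The conditions
\[
\U(x_1),\qquad \Rn(x_{i+1}-x_i^2)\quad(1\le i<n),\qquad \Rn(x_n)
\]
are incompatible. We derive in turn $\U(x_1^2)$, $\U(x_2)$, $\U(x_2^2)$, \dots, $\U(x_n)$, and never exceed degree $2$. A certificate in the sense of \cite{CLR} puts a power of $x_1$ in the ideal generated by the other polynomials. The substitution $x_i=t^{2^{i-1}}$ shows that the exponent is at least $2^{n-1}$.

\subsection{The degree of a collapse}

A \emph{presentation} consists of generators and of atomic relations on polynomials in these generators with integer coefficients. A \emph{collapse} is a finite tree of applications of the axioms in which every branch reaches $0\ne0$.

The theory of algebraically closed valued fields has algebraic axioms, which state the usual behaviour of the five predicates under sums and products. It has three case distinctions,
\[
\vdash p=0\ \vee\ p\ne0,\qquad pq=1\ \vdash\ \Vr(p)\vee\Vr(q),\qquad \Vr(p)\ \vdash\ \U(p)\vee\Rn(p).
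\]
Finally it has existential axioms, which provide inverses of nonzero elements and roots of monic polynomials.

If the existential axioms could be used freely, a degree bound would say nothing, since any polynomial could be given a new name. We therefore restrict them. Among the generators we single out \emph{unknowns} $x_1,\dots,x_n$. All the other generators, including those introduced during the proof, are \emph{parameters}. Degree always means total degree in the unknowns.

\begin{definition}
A \emph{collapse of degree $k$} is a collapse in which all polynomials have degree at most $k$, and in which the axioms providing inverses and roots are applied only to terms without unknowns. In addition one may use the \emph{scaling rule}
\[
p\ne0\ \vdash\ \exists c\ \ \U(cp).
\]
\end{definition}

The scaling rule follows from the existence of inverses. It names a parameter of value $-v(p)$ and says nothing else about that parameter. In particular, a collapse of degree $k$ gives a collapse in the sense of \cite{CLR}.

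\subsection{Collapses and truncated valuations}

\begin{lemma}\label{lem-model}
For a presentation whose relations have degree at most $k$, the following are equivalent.
\begin{enumerate}
\item[i)] The presentation has no collapse of degree $k$.
\item[ii)] The relations are satisfied by an interpretation of the parameters in an algebraically closed field $K$, together with a truncated valuation $v$ of degree $k$ whose finite values lie in $v(K^*)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Assume ii). Every rule allowed in degree $k$ is true when the predicates are interpreted by $v$. So in any proof we can follow a branch on which all facts are true, and this branch does not reach $0\ne0$.

Assume i). When a rule is applied, at least one of the resulting presentations still has no collapse of degree $k$. We apply all instances of the rules in turn, always keeping such a presentation, and pass to the union. Since proofs are finite, we obtain a set $C$ of parameters and a set of facts of degree at most $k$, closed under the rules and not containing $0\ne0$.

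The facts of degree $0$ define an algebraically closed valued field $K$, a quotient of $\Z[C]$. Two polynomials of degree at most $k$ with the same image in $K[x]$ have a difference which is provably zero. Hence the five predicates are well defined on $P_k$. The predicates $=0$ and $\ne0$ exclude each other, and so do $\Rn$ and $\U$.

If $p=0$ is a fact, put $v(p)=\infty$. Otherwise the scaling rule gives $c\in K^*$ with $\U(cp)$, and we put $v(p)=-v(c)$. This does not depend on $c$, because $\U(cp)$ and $\Rn(a)$ imply $\Rn(acp)$. Multiplicativity follows from the rules $\U(p),\U(q)\vdash\U(pq)$ and $p=0\vdash pq=0$.

If $v(p)$ is finite and nonnegative, then $\Vr(c^{-1})$ and $\Vr(cp)$ give $\Vr(p)$. This also holds if $v(p)=\infty$. Conversely, $\Vr(p)$ and $v(p)<0$ would give both $\Rn(cp)$ and $\U(cp)$. So $\Vr(p)$ is equivalent to $v(p)\ge0$. As $\Vr$ is stable under sums, the ultrametric inequality follows by scaling.

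Likewise $\Rn(p)$ and $v(p)\le0$ would give $\Rn(cp)$, so $\Rn(p)$ implies $v(p)>0$. Clearly $\U(p)$ implies $v(p)=0$, and $p\ne0$ implies $v(p)<\infty$. Thus $v$ satisfies the relations.
\end{proof}

\section{Cycles of lattices}

\subsection{The main proposition}

A \emph{lattice} in a finite-dimensional $K$-vector space is a finitely generated $V$-submodule which spans the space. Every lattice is generated by a basis, and every lattice is contained in a scalar multiple of any other. If $\Lambda\subset P_i$ and $L\subset P_j$ are lattices, the module $\Lambda L$ generated by the products is a lattice of $P_{i+j}$.

We call a valued field \emph{admissible} if its valuation is nontrivial, and either the field is algebraically closed or the value group is a subgroup of $\R$.

\begin{proposition}\label{prop-cycle}
Let $K$ be admissible and let $\Lambda$ be a lattice of $P_d$. Let $g_1,\dots,g_M$ be nonzero elements of $\Lambda$ such that
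\begin{equation}\label{eq-nil}
g_1\cdots g_M\in\pi\Lambda^M\qquad\text{for some nonzero }\pi\in\mm.
\end{equation}
Then there are lattices $L_0,\dots,L_T$ of $P_{n(d-1)}$, elements $u_1,\dots,u_T$ of $\{g_1,\dots,g_M\}$ and a nonzero $\pi'\in\mm$ such that
\[
u_iL_{i-1}\subset\Lambda L_i\quad(1\le i\le T),\qquad L_T\subset\pi'L_0 .
\]
If $K$ is algebraically closed, one can take $T=M$ and $u_i=g_i$.
\end{proposition}

The hypothesis lives in degree $Md$, which may be arbitrarily large. The conclusion lives in degree $n(d-1)+d=(n+1)(d-1)+1$.

\begin{lemma}\label{lem-reduction}
It is enough to prove the proposition, with $T=M$ and $u_i=g_i$, when $K$ is a finite extension of $\Q_p$ or of $\mathbb F_p((t))$ and $\pi=\pi'^{\,Md+1}$ for some $\pi'\in K$.
\end{lemma}

\begin{proof}
Over the algebraic closure of $\Q_p$ or of $\mathbb F_p((t))$, the data and a root of $\pi$ lie in a finite extension. So the proposition holds over these algebraically closed fields.

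For fixed $n,d,M$, the statement with $T=M$ and $u_i=g_i$ is a first order sentence about valued fields, since lattices can be given by bases. The theory of nontrivially valued algebraically closed fields is complete once the characteristics of the field and of the residue field are fixed \cite{Ro}. Hence the sentence holds in all such fields of positive residue characteristic. Taking an ultraproduct over $p$, it holds in residue characteristic zero too.

Now let $K$ have its value group in $\R$. For a lattice $L$ of $P_{n(d-1)}$ put
\[
\Phi_i(L)=\{h\in P_{n(d-1)}:\ g_ih\in\Lambda L\},\qquad \Phi=\Phi_1\circ\dots\circ\Phi_M .
\]
The inverse image of a lattice under an injective linear map is a lattice. The operators $\Phi_i$ preserve inclusions, and they commute with multiplication by scalars and with extension of the valued field.

Let $(K',V')$ be an algebraic closure of $(K,V)$. Over $K'$ we have a lattice $L_0$ with $L_0\subset\Phi(L_M)\subset\pi'\Phi(L_0)$. Take any lattice $L$ over $K$, and $a\in K'^*$ with $aL_0\subset V'L\subset a^{-1}L_0$. Then
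\[
V'\Phi^r(L)\ \supset\ a\pi'^{-r}L_0\ \supset\ a^2\pi'^{-r}V'L .
\]
The value group is archimedean, so $L\subset\pi\Phi^r(L)$ for large $r$. The successive lattices between $\Phi^r(L)$ and $L$ form the required sequence, with $T=rM$.
\end{proof}

In the rest of this section $K$ is as in Lemma \ref{lem-reduction}. So $V$ is a complete discrete valuation ring. We choose a uniformizer $\varpi$ and put
\[
k=(n+1)(d-1)+1,\qquad \varepsilon=\frac1{Md+1}.
\]

\subsection{A vanishing theorem}

For an integral scheme $X$, let $X^+$ be its normalization in an algebraic closure of its function field. The following theorem goes back to Hochster and Huneke \cite{HH} in characteristic $p$, and to Bhatt \cite[Theorem 1.2]{Bh} in mixed characteristic. We quote it from \cite[3.7]{BMP}. It is also recalled in \cite[\S2.2]{HLS}.

\begin{theorem}\label{th-bhatt}
Let $(R,\mathfrak n)$ be an excellent local ring of residue characteristic $p>0$. Let $X$ be an integral scheme, proper over $R$, and let $\mathcal L$ be a big and semiample line bundle on $X$. Then
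\[
H^i\bigl(R\Gamma_{\mathfrak n}R\Gamma(X^+,\mathcal L^{-1})\bigr)=0\qquad\text{for }i<\dim X.
\]
\end{theorem}

Let $p_1,\dots,p_N$ be a basis of $\Lambda$. It defines a Veronese embedding of $\PP^n_K$ in $\PP^{N-1}_K$. Let $Y$ be the closure of its graph in $\PP^n_V\times_V\PP^{N-1}_V$. This is an integral scheme of dimension $n+1$, projective over $V$, with generic fibre $\PP^n_K$. We define Cartier divisors $D$ and $E$ on $Y$ by the following equalities of subsheaves of $K(x)$:
\[
\OO_Y(D)=\Lambda\,\OO_Y,\qquad \OO_Y(E)=(1,x_1,\dots,x_n)\,\OO_Y .
\]
Both are globally generated and big. On the generic fibre $D=dH$ and $E=H$, where $H$ is the hyperplane at infinity.

By a \emph{divisor} we mean a rational linear combination $A$ of Cartier divisors of $Y$. Local equations have all their roots on $Y^+$. So $A$ defines a line bundle $\OO^+(A)$ on $Y^+$, contained in the constant sheaf $\overline{K(x)}$. If $A\le A'$, then $\OO^+(A)\subset\OO^+(A')$. If $A\le A'$ on the generic fibre only, then $\varpi^b\OO^+(A)\subset\OO^+(A')$ for some $b$.

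We call $A$ \emph{negative} if it is $\Q$-linearly equivalent to $-rD$ or to $-rE$ for a rational $r>0$. We write
\[
W(A)=H^n(Y^+,\OO^+(A)).
\]

\begin{lemma}\label{lem-vanish}
Let $A$ be negative and $a\ge1$. Then $H^i(Y^+,\OO^+(A)/\varpi^a)=0$ for $i<n$. Moreover $W(A)$ has no $V$-torsion.
\end{lemma}

\begin{proof}
On a suitable finite integral cover $X$ of $Y$, the bundle $\OO^+(-A)$ comes from a line bundle $\mathcal L$, a power of which is a positive power of the pullback of $\OO_Y(D)$ or $\OO_Y(E)$. So $\mathcal L$ is big and semiample, and $X^+=Y^+$.

The complex $R\Gamma(Y^+,\OO^+(A)/\varpi^a)$ has $\varpi$-power torsion cohomology. It is therefore the cone of $\varpi^a$ on $R\Gamma_{\mm}R\Gamma(Y^+,\OO^+(A))$. By Theorem \ref{th-bhatt}, the latter complex has no cohomology in degrees at most $n$. This proves the first assertion. The second follows, since the $\varpi^a$-torsion of $W(A)$ is a quotient of $H^{n-1}(Y^+,\OO^+(A)/\varpi^a)$.
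\end{proof}

For negative $A$ we regard $W(A)$ as a submodule of $W(A)\otimes_VK$, which is the cohomology of the generic fibre of $Y^+$. The kernel of $W(A)\to H^n(Y^+,\OO^+(A)/\varpi^a)$ is $\varpi^aW(A)$.

The next lemma is the dual form of Skoda's division theorem. Its proof by the Koszul complex is the one of \cite{EL,HLS}.

\begin{lemma}\label{lem-skoda}
Suppose that $A\sim_\Q-rD$ with $r>n+1$. Let $z\in W(A)\otimes K$ satisfy $pz\in W(A+D)$ for all $p\in\Lambda$. Then $z\in W(A)$.
\end{lemma}

\begin{proof}
Write $z=\varpi^{-a}y$ with $y\in W(A)$ and $a\ge 1$. The sections $p_1,\dots,p_N$ generate $\OO_Y(D)$, so their Koszul complex is locally split exact. It gives an exact complex
\[
0\to C^0\to C^1\to C^2\to\cdots,\qquad C^m=\bigl(\OO^+(A+mD)/\varpi^a\bigr)^{\binom Nm}.
\]
For $m\le n+1$ the divisor $A+mD$ is negative, so $H^i(C^m)=0$ for $i<n$.

Let $Z^m$ be the kernel of $C^m\to C^{m+1}$. Then $H^0(Z^{n+1})=0$. The sequences $0\to Z^m\to C^m\to Z^{m+1}\to0$ give $H^{n+1-m}(Z^m)=0$ by descending induction, down to $m=2$. Since $Z^1=C^0$, the map $H^n(C^0)\to H^n(C^1)$ is injective.

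By hypothesis this map kills the class of $y$. Hence $y\in\varpi^aW(A)$.
\end{proof}

\subsection{Construction of the cycle}

The divisors $G_i=\dv(g_i)+D$ are effective, because $g_i\in\Lambda$. By \eqref{eq-nil},
\begin{equation}\label{eq-sum}
G_1+\dots+G_M\ge\dv(\pi).
\end{equation}
For $0\le i\le M$ and $j\in\{k-d,k\}$ put
\[
B_i=\varepsilon(G_1+\dots+G_i),\qquad A_{j,i}=B_i-\frac{j+n+1}{d}\,D .
\]
Since $k+n+1=(n+1)d+1$, we have
\[
A_{k,i}\sim_\Q-\Bigl(n+1+\frac1d-i\varepsilon\Bigr)D,\qquad A_{k-d,i}=A_{k,i}+D .
\]
As $i\varepsilon<1/d$, these divisors are negative and Lemma \ref{lem-skoda} applies to $A_{k,i}$. This is where Macaulay's bound is used.

Serre duality identifies the dual space $P_j^*$ with $H^n(\PP^n_K,\OO(-(j+n+1)H))$. Under this identification, multiplication of a class $\eta$ by a polynomial $p$ is given by $(p\eta)(h)=\eta(ph)$. Since $B_i\ge0$, inclusion of sheaves gives a linear map $P_j^*\to W(A_{j,i})\otimes K$. These maps commute with multiplication by polynomials. Define
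\[
Q_{j,i}=\{\eta\in P_j^*:\ \text{the image of $\eta$ lies in }W(A_{j,i})\}.
\]

\begin{lemma}\label{lem-lattice}
$Q_{j,i}$ is a lattice of $P_j^*$.
\end{lemma}

\begin{proof}
It is a $V$-submodule which spans $P_j^*$. Since $V$ is a complete discrete valuation ring, it is enough to show that it contains no $K$-line. Suppose that $K\eta\subset Q_{j,i}$ with $\eta\ne0$. Put
\[
B'=\varepsilon\sum_{l\le i}\bigl(\dv(g_l)+dE\bigr),\qquad A'=B'-(n+1)E.
\]
Then $B'=B_i$ on the generic fibre. Also $B'\sim_\Q i\varepsilon dE$ with $i\varepsilon d<1$, so $B'-mE$ is negative for every $m\ge1$.

The Koszul complex of $1,x_1,\dots,x_n$,
\[
0\to\OO^+(A')\to\dots\to\OO^+(B'-E)^{n+1}\to\OO^+(B')\to0,
\]
gives a connecting map $\delta:H^0(Y^+,\OO^+(B'))\to W(A')$. The same complex modulo $\varpi^a$ gives a connecting map
\[
H^0(Y^+,\OO^+(B')/\varpi^a)\longrightarrow H^n(Y^+,\OO^+(A')/\varpi^a).
\]
This second map is injective, because by Lemma \ref{lem-vanish} the intermediate terms have no cohomology in degrees less than $n$.

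On $\PP^n_K$, the connecting map of the untwisted Koszul complex sends $1$ to a generator $\eta_0$ of $P_0^*$. By functoriality, the image of $\eta_0$ in $W(A')\otimes K$ is $\delta(1)$.

Choose $f\in P_j$ with $f\eta=\eta_0$. For large $b$, multiplication by $\varpi^bf$ maps $\OO^+(A_{j,i})$ into $\OO^+(A')$, and $\varpi^b$ is a section of $\OO^+(B')$. As $K\eta\subset Q_{j,i}$, we get $\delta(\varpi^b)\in\varpi^aW(A')$ for every $a$. By the injectivity above, $\varpi^{b-a}$ is a section of $\OO^+(B')$ for every $a$. This is absurd, since the special fibre is not empty.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop-cycle}]
For a lattice $L$, write $L^\vee$ for the lattice of linear forms which map $L$ into $V$. This duality reverses inclusions, and $L^{\vee\vee}=L$. Let
\[
L_i=Q_{k-d,i}^\vee\subset P_{k-d}=P_{n(d-1)}\qquad(0\le i\le M).
\]

Let $i\ge1$ and $\eta\in(\Lambda L_i)^\vee$. Then $p\eta\in Q_{k-d,i}$ for all $p\in\Lambda$, so $\eta\in Q_{k,i}$ by Lemma \ref{lem-skoda}. Now
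\[
A_{k,i}-\dv(g_i)=A_{k-d,i-1}-(1-\varepsilon)G_i\ \le\ A_{k-d,i-1}.
\]
So multiplication by $g_i$ maps $\OO^+(A_{k,i})$ into $\OO^+(A_{k-d,i-1})$, and $g_i\eta\in Q_{k-d,i-1}$. In other words $\eta(g_iL_{i-1})\subset V$. As this holds for every $\eta\in(\Lambda L_i)^\vee$, we have $g_iL_{i-1}\subset\Lambda L_i$.

Finally, \eqref{eq-sum} gives $B_M\ge\dv(\pi')$. Hence $\pi'^{-1}Q_{k-d,0}\subset Q_{k-d,M}$, which means that $L_M\subset\pi'L_0$.
\end{proof}

\section{A Positivstellensatz of linear degree}

\subsection{The certificate}

A \emph{bounded system of degree $d$} over a valued field $K$ consists of three finite subsets $R_{=0}$, $R_\Vr$, $R_\U$ of $P_d$, whose union spans $P_d$, with $1\in R_\U$. It stands for the conditions
\[
e(x)=0\ \ (e\in R_{=0}),\qquad v(f(x))\ge0\ \ (f\in R_\Vr),\qquad v(u(x))=0\ \ (u\in R_\U).
\]
If we look for solutions in a given polydisc, the spanning hypothesis is met by adding suitable multiples of the monomials to $R_\Vr$. General presentations will be treated in Theorem \ref{th-dyn}.

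\begin{definition}
Let $k\ge d$. A \emph{cycle of degree $k$} for the system consists of lattices $L_0,\dots,L_T$ of $P_{k-d}$, elements $u_1,\dots,u_T\in R_\U$ and a nonzero $\pi\in\mm$ such that
\[
u_iL_{i-1}\ \subset\sum_{f\in R_\Vr\cup R_\U}fL_i\ +\sum_{e\in R_{=0}}eP_{k-d}\quad(1\le i\le T),\qquad L_T\subset\pi L_0 .
\]
\end{definition}

Once bases are chosen, a cycle is a finite list of polynomial identities of degree at most $k$. The dual notion is the following.

\begin{definition}
A \emph{pseudo-solution of degree $k$} is a map $v:P_k\to\Gamma\cup\{\infty\}$, where $\Gamma$ is an ordered group containing $v(K^*)$, with the following properties. It extends the valuation of $K$, it satisfies the ultrametric inequality, and $v(ap)=v(a)+v(p)$ for $a\in K$. Moreover, for all $h\in P_{k-d}$,
\[
v(eh)=\infty\ \ (e\in R_{=0}),\quad v(fh)\ge v(h)\ \ (f\in R_\Vr),\quad v(uh)=v(h)\ \ (u\in R_\U).
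\]
\end{definition}

A pseudo-solution is thus an ultrametric seminorm, written additively. It need not be multiplicative.

\begin{lemma}\label{lem-sound}
A system cannot have both a cycle and a pseudo-solution of degree $k$.
\end{lemma}

\begin{proof}
For a lattice $L$, let $v(L)$ be the minimum of $v$ on $L$. It is attained on a basis. It is finite, because $L$ contains a nonzero constant. The inclusions of the cycle give
\[
v(L_0)\ge v(L_1)\ge\dots\ge v(L_T)\ge v(\pi)+v(L_0),
\]
which is impossible.
\end{proof}

\begin{theorem}[Positivstellensatz in Macaulay's degree]\label{th-pos}
Let $K$ be an admissible valued field and $K'$ an algebraically closed valued extension of $K$. Put $k=(n+1)(d-1)+1$. For a bounded system of degree $d$ over $K$, the following are equivalent.
\begin{enumerate}
\item[i)] The system has no solution in $K'^n$.
\item[ii)] The system has a cycle of degree $k$.
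\item[iii)] The system has no pseudo-solution of degree $k$.
\end{enumerate}
\end{theorem}

\begin{proof}
Lemma \ref{lem-sound} shows that ii) implies iii). A solution $a$ gives the pseudo-solution $p\mapsto v(p(a))$, so iii) implies i).

Assume i). If $0\in R_\U$ there is a trivial cycle with $T=1$, so we exclude this case. The Positivstellensatz of \cite[\S4.2]{CLR} gives an identity
\[
u_1\cdots u_M=q+\sum_{e\in R_{=0}}h_ee .
\]
Here $u_i\in R_\U$ and $h_e\in K[x]$, and $q$ is a polynomial in the elements of $R_\Vr\cup R_\U$ with coefficients in $\mm$.

Let $\Lambda_0$ be the $V$-module generated by $R_\Vr\cup R_\U$. Since $1\in R_\U$, we may increase $M$ by adding factors equal to $1$. We may therefore assume that $\deg h_e\le(M-1)d$ for all $e$, and that $q\in\pi\Lambda_0^M$ for some nonzero $\pi\in\mm$.

The module $\Lambda_1=\Lambda_0+\sum_eVe$ is a lattice of $P_d$. So there is $c\in K^*$ with $v(c)\le0$ and $h_e\in\pi c\Lambda_1^{M-1}$ for all $e$. Put $\Lambda=\Lambda_0+\sum_eVce$. This lattice contains $\Lambda_1$, and $u_1\cdots u_M\in\pi\Lambda^M$.

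Proposition \ref{prop-cycle} now gives the cycle, since $\Lambda L\subset\Lambda_0L+\sum_eeP_{k-d}$ for every lattice $L$ of $P_{k-d}$.
\end{proof}

\subsection{Extension of truncated valuations}

\begin{theorem}\label{th-ext}
Let $v$ be a truncated valuation of degree $k=(n+1)(d-1)+1$ over a field $K$.
\begin{enumerate}
\item[a)] Suppose that $K$ is algebraically closed, that $v$ is nontrivial on $K$, and that all finite values of $v$ lie in $v(K^*)$. Then for every finite $F\subset P_d$ there is a point $a\in K^n$ such that $v(f(a))=v(f)$ for all $f\in F$.
\item[b)] Suppose that $v$ takes its values in $\R\cup\{\infty\}$. Then there is a valuation $K[x]\to\R\cup\{\infty\}$ which coincides with $v$ on $P_d$.
\end{enumerate}
\end{theorem}

\begin{proof}
a) We enlarge $F$ so that it contains all monomials of degree at most $d$. After multiplication by constants, each element of $F$ has value $0$ or $\infty$. Put those of value $0$ in $R_\U$ and the others in $R_{=0}$. This is a bounded system, and $v$ is a pseudo-solution of it. By Theorem \ref{th-pos} it has a solution.

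b) Let $\tau$ be a new indeterminate and $\gamma\in\R$. The formula
\[
v\Bigl(\sum_ip_i\tau^i\Bigr)=\min_i\bigl(v(p_i)+i\gamma\bigr)\qquad(p_i\in P_k)
\]
extends $v$ to a truncated valuation of degree $k$ over $K(\tau)$. Indeed, suppose that the minimum for two factors is finite and is first attained at the indices $i$ and $j$. Then the coefficient of $\tau^{i+j}$ in the product has a unique term of least value.

Let $F\subset P_d$ be finite and contain the monomials. After finitely many such extensions, the valuation of the field of constants is nontrivial and takes every finite value that $v$ takes on $F$. This field is admissible. As in a), we obtain a point $a$ over its algebraic closure with $v(f(a))=v(f)$ for $f\in F$. So $w_F(p)=v(p(a))$ is a real valuation of $K[x]$ which agrees with $v$ on $K$ and on $F$.

For fixed $p$, the values $w_F(p)$ are bounded below independently of $F$, because $w_F(x_i)=v(x_i)$. Take their limit in $\R\cup\{\infty\}$ along a cofinal ultrafilter on the set of all $F$. The limit is a valuation and agrees with $v$ on $P_d$.
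\end{proof}

\subsection{A simultaneous collapse}

\begin{theorem}\label{th-dyn}
Consider a presentation in the language of valued fields with $n$ unknowns, any number of parameters, and any number of relations of degree at most $d$. It collapses in the theory of algebraically closed valued fields if and only if it has a collapse of degree $(n+1)(d-1)+1$.
\end{theorem}

\begin{proof}
The condition is clearly sufficient. Suppose that the presentation collapses but has no collapse of the stated degree. We may assume that it is finite.

Lemma \ref{lem-model} gives an algebraically closed field $K$ and a truncated valuation $v$ satisfying the relations. If $v$ is nontrivial on $K$, Theorem \ref{th-ext} a) gives a point of $K^n$ which satisfies them.

Otherwise $v$ takes only the values $0$ and $\infty$. Theorem \ref{th-ext} b) then gives a valuation $w$ of $K[x]$, and the relations hold in the fraction field of $K[x]/w^{-1}(\infty)$.

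In both cases the presentation has a model in a valued field, and hence in its algebraic closure. So it does not collapse, a contradiction.
\end{proof}

\section{Lower bounds and related results}

\subsection{Macaulay's degree is exact for cycles}

\begin{proposition}
Let $d\ge2$, and let $K$ be algebraically closed with a nontrivial valuation. There is a bounded system of degree $d$ which has no solution, but has a pseudo-solution of degree $(n+1)(d-1)$. It therefore has no cycle of that degree.
\end{proposition}

\begin{proof}
Choose $c_1,\dots,c_d\in V$ with distinct residues. Put $\theta(t)=\prod_j(t-c_j)$ and $Z=\{c_1,\dots,c_d\}^n$. The residue field is infinite, so some linear form $\ell$ with coefficients in $V$ takes values with distinct residues on $Z$. For $z\in Z$ put $u_z=(\ell(x)-\ell(z))^d$. This polynomial vanishes at $z$ and takes unit values at the other points of $Z$.

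Let $R_{=0}=\{\theta(x_1),\dots,\theta(x_n)\}$. Let $R_\Vr$ consist of the monomials of degree at most $d$, and let $R_\U$ consist of $1$ and the $u_z$. The system has no solution.

Put $v(h)=\min_{z\in Z}v(h(z))$. If $\deg h\le n(d-1)-1$, Lagrange interpolation gives
\[
\sum_{z\in Z}\frac{h(z)}{\theta'(z_1)\cdots\theta'(z_n)}=0 .
\]
The denominators are units, so the minimum defining $v(h)$ is attained at two points at least. Hence $v(u_zh)=v(h)$ for every $z$. The other conditions on a pseudo-solution are clear.
\end{proof}

\subsection{Dynamical proofs need degree of order $nd$}

We adapt the lower bounds of \cite{BGIP} for Tseitin's binomial systems.

\begin{proposition}
There is a constant $c_0>0$ such that, for $3\le d\le k\le c_0nd$, Theorems \ref{th-ext} b) and \ref{th-dyn} become false if $(n+1)(d-1)+1$ is replaced by $k$.
\end{proposition}

\begin{proof}
There is $h>0$ such that, for every large even $m$, some $3$-regular graph on $m$ vertices has at least $h|S|$ edges leaving each set $S$ of at most $m/2$ vertices \cite{HLW}. Take the largest even $m$ with $3m\le n$, and put $\delta=\lfloor d/3\rfloor$. If $c_0$ is small enough, then $m$ is large and $k<h\delta m/12$.

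Orient the edges and attach two of the unknowns, $x_e$ and $y_e$, to each edge $e$. For an integer function $\varphi$ on the vertices, let $\partial\varphi(e)$ be its increment along $e$, and put
\[
u^\varphi=\prod_e(x_e^\delta/y_e)^{\partial\varphi(e)}.
\]
These monomials form a subgroup $N$ of the group $\Z^n$ of Laurent monomials. The quotient $\Z^n/N$ has no torsion, because an integer function on the edges is of the form $\partial\varphi$ as soon as its sums around cycles vanish. We fix a total order on this quotient group.

Let $\mu,\mu'$ be monomials of degree at most $k$ with $\mu/\mu'=u^\varphi$. At most $2k/\delta$ edges have $\partial\varphi(e)\ne0$. Subtract a median from $\varphi$. By expansion, each of the sets $\{\varphi>0\}$ and $\{\varphi<0\}$ then has at most $2k/(h\delta)$ elements. So $\varphi$ can be chosen with fewer than $m/3$ nonzero values, and this choice is unique.

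Fix a vertex $o$ and put $\chi(\mu/\mu')=(-1)^{\varphi(o)}$ for this choice. A signed sum of three such functions vanishes somewhere, so it is zero if it is constant. Therefore
\[
\chi(\mu/\mu')\,\chi(\mu'/\mu'')=\chi(\mu/\mu'').
\]

Take $K=\overline\Q$, and let $I\subset P_k$ be spanned by the binomials $\mu-\chi(\mu/\mu')\mu'$. By the last identity, $P_k/I$ is a direct sum of lines, one for each class modulo $N$ that contains a monomial of degree at most $k$. No monomial lies in $I$. It follows that $I\cap P_j$ is spanned by those binomials that lie in $P_j$. Hence $(I\cap P_j)P_{k-j}\subset I$.

If $p,q\notin I$ and $\deg p+\deg q\le k$, then $pq\notin I$, as one sees from the largest classes occurring in $p$ and in $q$ modulo $I$. So the function $v$ equal to $\infty$ on $I$ and to $0$ elsewhere is a truncated valuation of degree $k$.

For a vertex $z$, write $u^{\mathbf 1_z}=\mu_z/\mu_z'$ with monomials of degree at most $3\delta\le d$. Then $v$ satisfies the relations
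\[
\mu_o+\mu_o'=0,\qquad \mu_z-\mu_z'=0\ \ (z\ne o),\qquad x_e\ne0,\qquad y_e\ne0,\qquad 2\ne0 .
\]
They have no solution in a field, since $\prod_zu^{\mathbf 1_z}=1$. So the restriction of $v$ to $P_d$ does not extend to a valuation. The presentation collapses, by \cite[Theorem 1.1]{CLR} and the completeness theorem. By Lemma \ref{lem-model} it has no collapse of degree $k$.
\end{proof}

\subsection{Related results}\label{sec-related}

The number $(n+1)(d-1)+1$ is the classical bound of Macaulay and Lazard \cite{La} for equations with no common zero even at infinity. Without that hypothesis, the bounds for a single identity are exponential \cite{Br,Ko}. Measuring a proof by the degrees of its lines is the point of view of the polynomial calculus \cite{CEI}. We know of no earlier bound polynomial in $n$ for refutations of general systems of valuation conditions.

The closest statement we know is the tropical Nullstellensatz of Grigoriev and Podolskii \cite{GP}, refined by Akian, B\'ereau and Gaubert \cite{ABG}. It reduces a system of tropical polynomial equations to a truncated tropical Macaulay matrix. It concerns the values of monomials only. Theorem \ref{th-pos} also takes into account all cancellations between terms, and so it decides the existence of actual points. The existence of valuations with prescribed values is studied in \cite{BGMY}, by means of asymptotic multiplier ideals and Skoda's theorem.

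The use of Skoda's theorem \cite{Sk} for the effective Nullstellensatz is due to Brownawell \cite{Br}, and its algebraic version to Ein and Lazarsfeld \cite{EL}. Our lattices $L_i$ are variants of the modules of $+$-stable sections of \cite{BMP,TY}, for which Hacon, Lamarche and Schwede \cite{HLS} proved theorems of Skoda's type. What is added here is the passage through the fractional divisors $B_0\le\dots\le B_M$, which turns one identity of arbitrary degree into a cycle of fixed degree.

For ordered fields, Lombardi, Perrucci and Roy \cite{LPR} proved an elementary recursive bound for the Positivstellensatz. Our method produces points over an algebraically closed field and does not control whether they are real. It gives no bound for that theory, nor for Hilbert's 17th problem.

\end{document}
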